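\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\arctanh}{\operatorname{arctanh}}
\newcommand{\bdf}[1]{\rho_{\mathrm{#1}}}

\begin{document}
\title[Joint asymptotics for Bessel functions: a short proof]
{A short proof of the joint asymptotic expansions for Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sher proved that the modulus and phase of the Bessel functions $J_\nu(z)$ and $Y_\nu(z)$ are polyhomogeneous conormal on a compactification of the $(z,\nu)$ quadrant, once an explicit exponential is removed from the modulus in the region $z<\nu$. We give a short, self-contained proof. We move Sommerfeld's integral for the Hankel function to a translate of one fixed curve and rescale it, after which the theorem follows by differentiation under the integral sign. The proof also shows that each function concerned is a smooth function times explicit powers of boundary defining functions.
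\end{abstract}
\maketitle

\section{Introduction}

The behavior of $J_\nu(z)$ and $Y_\nu(z)$ for large positive $z$ or $\nu$ is described by several classical expansions, each adapted to its own regime; see \cite{watson,olver,dlmf}. Sher \cite{sher} showed that these fit together into joint expansions on a manifold with corners, which can be differentiated in both variables. His proof starts from Nicholson's formula, resolves the integrand on three-dimensional blown-up spaces, and applies Melrose's pushforward theorem. A further construction of the same kind is needed for the phase.

Our purpose is to prove Sher's theorems using only Cauchy's theorem, dominated convergence and Taylor's theorem. The argument is simpler in two ways:
\begin{itemize}
\item One integral serves for every regime, and it gives the modulus and the phase together. No auxiliary space is constructed.
\item No known asymptotic expansion is used. The inputs are Sommerfeld's integral and the Wronskian, recalled in \eqref{eq:sommerfeld} and \eqref{eq:wronskian}.
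\end{itemize}

We begin by recalling Sher's compactification. Put $\mu=\nu^{-1/3}$ and $\zeta=z^{-1/3}$. One blows up the corner $\mu=\zeta=0$, and then blows up parabolically the point where the diagonal meets the new edge. The edges $\{z=0\}$ and $\{\nu=0\}$ play no part in the theorems, so we delete them and call the result $Q$. Its interior is the quadrant $z,\nu>0$, and it has five edges: ae, abe, fe, obe and oe. All we need to know about $Q$ is its atlas \cite[Section 2]{sher}. With
\[
\eta=\frac{\zeta}{\mu},\qquad \lambda=\frac1\eta,\qquad
\tilde w=\frac{\eta-1}{\mu^2},\qquad \hat w=|\eta-1|^{1/2},\qquad \hat\mu=\frac{\mu}{\hat w},
\]
the charts are as follows.
\[
\begin{array}{c|c|l|l}
\text{chart}&\text{interior}&\text{coordinates}&\text{edges}\\ \hline
\mathrm{I}& z>\nu&(\mu,\eta)\in[0,\infty)\times[0,1)&\mathrm{abe}=\{\mu=0\},\ \mathrm{ae}=\{\eta=0\}\\
\mathrm{II}& z>\nu&(\hat\mu,\hat w)\in[0,\infty)\times[0,1)&\mathrm{abe}=\{\hat\mu=0\},\ \mathrm{fe}=\{\hat w=0\}\\
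\mathrm{III}& \text{all }z,\nu&(\mu,\tilde w),\ \mu\geq0,\ 1+\mu^2\tilde w>0&\mathrm{fe}=\{\mu=0\}\\
\mathrm{IV}& z<\nu&(\hat\mu,\hat w)\in[0,\infty)\times[0,\infty)&\mathrm{obe}=\{\hat\mu=0\},\ \mathrm{fe}=\{\hat w=0\}\\
\mathrm{V}& z<\nu&(\zeta,\lambda)\in[0,\infty)\times[0,1)&\mathrm{obe}=\{\zeta=0\},\ \mathrm{oe}=\{\lambda=0\}
\end{array}
\]
Let $Q_a=\mathrm I\cup\mathrm{II}$, $Q_f=\mathrm{III}$ and $Q_o=\mathrm{IV}\cup\mathrm V$. We write $\bdf{e}$ for a defining function of the edge e. Throughout, ``smooth'' means smooth up to the boundary, and $f\cong g$ means that $f/g$ is smooth and strictly positive.

The modulus $M_\nu(z)>0$ and the phase $\theta_\nu(z)$ are the continuous functions of $z,\nu>0$ given by
\[
H:=J_\nu(z)+iY_\nu(z)=M_\nu(z)e^{i\theta_\nu(z)}.
\]
The usual normalization is $\theta_\nu(0+)=-\pi/2$, but the choice of branch will not matter. We also set $\kappa=|\nu^2-z^2|^{1/2}$ and
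\[
\xi=\kappa-\nu\arccos(\nu/z)\quad(z>\nu),\qquad \Psi=\nu\arccosh(\nu/z)-\kappa\quad(z<\nu).
\]

\begin{theorem}\label{thm:phase}
The phase $\theta_\nu(z)$ is polyhomogeneous conormal on $Q$. In fact it belongs to $\bdf{ae}^{-3}\bdf{abe}^{-3}\,C^\infty(Q)$.
\end{theorem}

\begin{theorem}\label{thm:modulus}
The modulus $M_\nu(z)$ is polyhomogeneous conormal on $Q_a\cup Q_f$, and $M_\nu(z)e^{-\Psi}$ is polyhomogeneous conormal on $Q_o$. In fact, on these two sets respectively,
\[
M_\nu(z)\cong\bdf{fe}\,\bdf{abe}^{3/2}\bdf{ae}^{3/2},\qquad
M_\nu(z)e^{-\Psi}\cong\bdf{fe}\,\bdf{obe}^{3/2}\bdf{oe}^{3/2}.
\]
\end{theorem}

These contain the main results of \cite{sher}, Theorems 1.1 and 1.2 there, which are stated on subsets $U$, $U_a$ and $U_o$ of $Q$. Indeed, $U_a$ avoids obe and oe, so it lies in $Q_a\cup Q_f$. The set $U_o$ lies in the closure of $\{\tilde w>3\}$, hence in $Q_o$. We deduce both theorems from a statement about the Hankel function $H$.

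\begin{theorem}\label{thm:hankel}
The functions $G_a$, $G_f$ and $G_o$ defined by
\[
H=\sqrt{\frac{2}{\pi\kappa}}\;e^{i(\xi-\pi/4)}\,G_a,\qquad
H=\mu\,G_f,\qquad
H=-i\sqrt{\frac{2}{\pi\kappa}}\;e^{\Psi}\,G_o
\]
are smooth and nowhere zero on $Q_a$, $Q_f$ and $Q_o$ respectively.
\end{theorem}

The proof rests on Sommerfeld's integral \cite[10.9.18]{dlmf},
\begin{equation}\label{eq:sommerfeld}
H=\frac1{\pi i}\int_{-\infty}^{\infty+\pi i}e^{\phi(t)}\,dt,\qquad \phi(t)=z\sinh t-\nu t,\qquad z,\nu>0,
\end{equation}
and on the Wronskian identity \cite[10.5.2]{dlmf},
\begin{equation}\label{eq:wronskian}
\im\big(\overline H\,z\partial_zH\big)=z\,(J_\nu Y_\nu'-J_\nu'Y_\nu)=2/\pi.
\end{equation}
In particular $H$ is smooth and nonzero in the interior of $Q$. For any $t_0$ we have
\begin{equation}\label{eq:split}
\phi(t_0+s)=\phi(t_0)+(z\cosh t_0-\nu)\,s+z\sinh t_0\,(\cosh s-1)+z\cosh t_0\,(\sinh s-s).
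\end{equation}
The key step is to let $s$ run along a fixed curve on which $\sinh s-s$ is purely imaginary. The last term of \eqref{eq:split} then only oscillates, however large it is, while the term before it produces decay on both sides of the turning point $z=\nu$. So one estimate covers all of $Q$.

Several ingredients are classical. The saddle point analysis of \eqref{eq:sommerfeld} goes back to Debye, and Watson used the splitting \eqref{eq:split} at a saddle point in his treatment of the transition region \cite[Chapter VIII]{watson}. Rescaling followed by dominated convergence is a standard form of Laplace's method. The closest earlier argument that we know is that of Colin de Verdi\`ere, Guillemin and Jerison \cite[Section 4]{cgj}, who obtain symbol estimates in both variables for $e^{-i\xi}H$ when $z\geq\nu$. They use the steepest descent contours, which change shape with $z/\nu$ and must be differentiated implicitly. A fixed curve removes that step. By differential equation methods, Sussman \cite{sussman} proved polyhomogeneity near transition points for a general class of semiclassical equations on a compact interval. For Bessel's equation, that setting corresponds to keeping $z/\nu$ in a compact subset of $(0,\infty)$.

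The paper is organized as follows. Section \ref{sec:examples} relates the results to the classical expansions and is not used in the proofs. Section \ref{sec:model} introduces the curve and a model integral, Section \ref{sec:hankel} proves Theorem \ref{thm:hankel}, and Section \ref{sec:modphase} deduces Theorems \ref{thm:phase} and \ref{thm:modulus}. The appendix proves two standard facts from calculus.

\section{Applications and Examples}\label{sec:examples}

\subsection{Expansions at ae, abe, obe and oe}
Put $x=\kappa^{-1}$ and $y=\nu^2\kappa^{-3}$. We will see that $G_a$ and $G_o$ are functions of $(x,y)$ which, for every $m$, are $C^m$ near the origin of the quadrant $x,y\geq0$. All four edges ae, abe, obe and oe are mapped to the origin. Debye's expansions \cite[10.19.3, 10.19.6]{dlmf} describe these functions along the rays on which $y/x$ is constant. By uniqueness of asymptotic expansions, Debye's series are therefore their Taylor series at the origin. For instance,
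\[
G_a=1-\frac{ix}{8}-\frac{5iy}{24}+O(x^2+y^2),\qquad
G_o=1-\frac{x}{8}+\frac{5y}{24}+O(x^2+y^2),
\]
however $(x,y)$ tends to zero. This covers the two intermediate regimes discussed in \cite[Section 2.4]{sher}. For $z=\nu+\sqrt\nu$ we get $M_\nu(z)=2^{1/4}\pi^{-1/2}\nu^{-3/8}(1+O(\nu^{-1/2}))$, and for $z=\sqrt\nu$ we get $G_o=1+(12\nu)^{-1}+O(\nu^{-2})$.

\subsection{Expansions at fe and differentiation}
The transition region expansion of $H$ is the Taylor series of $\mu G_f$ in $\mu$. In chart III,
\[
\partial_z=-\frac{\mu\eta^4}{3}\,\partial_{\tilde w},\qquad
\partial_\nu=\frac\mu3\big((1+3\mu^2\tilde w)\partial_{\tilde w}-\mu^3\partial_\mu\big).
\]
Hence $\partial_z^j\partial_\nu^lH\in\mu^{1+j+l}C^\infty(Q_f)$ for all $j$ and $l$, and the expansion of this derivative is obtained by differentiating that of $H$.

\section{Asymptotics of a model integral}\label{sec:model}

For $r\in\R$ let $\gamma(r)=r+ib(r)$, where $b(r)\in(-\pi/2,\pi/2)$ has the sign of $r$ and
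\[
\cos b(r)=\frac{r}{\sinh r},\qquad\text{that is,}\qquad
\sin b(r)=r\sqrt{\frac1{r^2}-\frac1{\sinh^2r}}.
\]
The function under the root is smooth, even and positive, with value $1/3$ at $r=0$. So $\gamma$ is smooth and odd, and $\gamma'(0)=1+i/\sqrt3$. For $|r|\geq1$ the function $r/\sinh r$ has bounded derivatives and stays in a compact subset of $(-1,1)$. Therefore each of $\gamma',\gamma'',\dots$ is bounded on $\R$. The addition formulas give
\begin{equation}\label{eq:oncurve}
\re\sinh\gamma(r)=r,\qquad \cosh\gamma(r)=r\coth r+i\sqrt{\sinh^2r-r^2}.
\end{equation}
Define
\[
p_1(r)=\frac{\gamma(r)}{r},\qquad p_2(r)=\frac{\cosh\gamma(r)-1}{r^2},\qquad
p_3(r)=\frac{\sinh\gamma(r)-\gamma(r)}{r^3}.
\]

\begin{lemma}\label{lem:curve}
The functions $p_j$ are smooth and even, and they and each of their derivatives are $O(e^{|r|})$. Moreover $\re p_1=1$, $\re p_3=0$, and there is $c>0$ such that
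\[
\min\big(\re p_2(r),\,\im p_2(r)\big)\geq\frac{c}{1+|r|}\qquad\text{for all }r\in\R.
\]
\end{lemma}

\begin{proof}
The numerator of $p_j$ vanishes to order $j$ at zero and has the parity of $j$. The growth bounds hold because the derivatives of $\gamma$ are bounded. The identity $\re p_1=1$ is clear, and $\re p_3=0$ follows from \eqref{eq:oncurve}. By \eqref{eq:oncurve} again, the real and imaginary parts of $\cosh\gamma(r)-1$ are positive for $r\neq0$ and grow at least linearly in $|r|$. Since $p_2(0)=\gamma'(0)^2/2=1/3+i/\sqrt3$, the lower bound follows.
\end{proof}

Let $\Sigma\subset\mathbb C$ be the union of the two open rays $(0,\infty)$ and $-i(0,\infty)$. For $k\in\Sigma$ and real $\epsilon,\ell,n$, our model integral is
\[
F(\epsilon,k,\ell,n)=\int_\R e^{E(u)}\,\gamma'(\epsilon u)\,du,\qquad
E(u)=\ell u\,p_1(\epsilon u)-ku^2p_2(\epsilon u)+nu^3p_3(\epsilon u).
\]
On the two rays, $\re(kp_2)$ equals $|k|\re p_2$ and $|k|\im p_2$ respectively. So Lemma \ref{lem:curve} gives
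\begin{equation}\label{eq:decay}
\re E(u)\leq|\ell u|-\frac{c|k|u^2}{1+|\epsilon u|}.
\end{equation}
In particular, the integrand decays exponentially whenever $|\epsilon\ell|<c|k|$.

\begin{proposition}\label{prop:smooth}
Let $m\in\mathbb N$ and let $V$ be a relatively compact open subset of $\Sigma\times\R^2$. There is $\delta>0$ such that $F$ is $C^m$ on $(-\delta,\delta)\times V$.
\end{proposition}

\begin{proof}
Let $|\epsilon|<\delta\leq1$ and $(k,\ell,n)\in V$. A derivative of order at most $m$ of the integrand, with respect to $(\epsilon,k,\ell,n)$, equals $e^{E(u)}$ times a polynomial in $u,k,\ell,n$ and in derivatives of $p_1,p_2,p_3,\gamma'$ evaluated at $\epsilon u$. By Lemma \ref{lem:curve} and \eqref{eq:decay} it is bounded by
\[
C\exp\Big(C|u|-\frac{c'u^2}{1+\delta|u|}\Big),
\]
where $C,c'>0$ depend only on $m$ and $V$. If $\delta<c'/C$, this bound is integrable in $u$, and we may differentiate $m$ times under the integral sign.
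\end{proof}

The dependence of $\delta$ on $m$ will be harmless, because in our applications $\epsilon$ vanishes on the boundary of $Q$. When $\epsilon=\ell=n=0$ the integral is Gaussian:
\begin{equation}\label{eq:gauss}
F(0,k,0,0)=\gamma'(0)\int_\R e^{-k\gamma'(0)^2u^2/2}\,du=\sqrt{2\pi/k}.
\end{equation}
The root is the principal one, since $\arg\gamma'(0)=\pi/6$ and $\arg(k\gamma'(0)^2)\in\{\pi/3,-\pi/6\}$.

\begin{corollary}\label{cor:g}
For $k\in\Sigma$ and $x,y\geq0$ let
\[
g_k(x,y)=F(\sqrt x,k,0,\sqrt y)/F(0,k,0,0).
\]
For every $m$ and $R$ there is $\delta>0$ such that $g_k$ is $C^m$ on $[0,\delta)\times[0,R)$.
\end{corollary}

\begin{proof}
The function $F(\epsilon,k,0,n)$ is even in $\epsilon$, because $p_2$, $p_3$ and $\gamma'$ are even. The substitution $u\mapsto-u$ shows that it is also even in $n$. Now apply Proposition \ref{prop:smooth}, with $2m$ in place of $m$, and Lemma \ref{lem:even}.
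\end{proof}

\section{Asymptotics of the Hankel function}\label{sec:hankel}

We first express $H$ in terms of $F$, leaving the center $t_0$ and the scale $\epsilon$ free.

\begin{proposition}\label{prop:rep}
Let $z,\nu,\epsilon>0$ and $0\leq\im t_0\leq\pi/2$. Put
\[
k=-\epsilon^2z\sinh t_0,\qquad \ell=\epsilon\,(z\cosh t_0-\nu),\qquad n=\epsilon^3z\cosh t_0.
\]
If $k\in\Sigma$, $\cosh t_0$ is real and $\epsilon|\ell|<c|k|$, then
\[
H=\frac{\epsilon}{\pi i}\,e^{\phi(t_0)}F(\epsilon,k,\ell,n).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:split}, $\phi(t_0+\gamma(\epsilon u))=\phi(t_0)+E(u)$. So it is enough to move the contour in \eqref{eq:sommerfeld} to the curve $t_0+\gamma$.

Let $t_\pm=t_0+\gamma(\pm R)=\sigma_\pm+i\omega_\pm$. For large $R$ we have $\sigma_-<0<\sigma_+$, $|\omega_-|\leq\pi/2$ and $0\leq\omega_+\leq\pi$. Go vertically from $\sigma_-$ to $t_-$, follow the curve to $t_+$, and go vertically to $\sigma_++\pi i$. By Cauchy's theorem, the integral of $e^\phi$ along this path tends to $\pi iH$ as $R\to\infty$. Since
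\[
\re\phi(\sigma+i\omega)=z\sinh\sigma\cos\omega-\nu\sigma,
\]
the maximum of $|e^\phi|$ on each vertical segment is attained at its endpoint $t_\pm$. The segments have length at most $\pi$, and $e^{\phi(t_\pm)}\to0$ by \eqref{eq:decay}. So their contributions tend to zero.
\end{proof}

Next we write the elementary functions that occur in the charts of $Q_a$ and $Q_o$.

\begin{lemma}\label{lem:charts}
Up to smooth positive factors, $\nu$, $\kappa$, $x=\kappa^{-1}$ and $y=\nu^2\kappa^{-3}$ are given by
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\text{chart}&\nu&\kappa&x&y\\ \hline
\mathrm{I}&\mu^{-3}&\mu^{-3}\eta^{-3}&\mu^3\eta^3&\mu^3\eta^9\\
\mathrm{II},\ \mathrm{IV}&\hat\mu^{-3}\hat w^{-3}&\hat\mu^{-3}\hat w^{-2}&\hat\mu^3\hat w^2&\hat\mu^3\\
\mathrm{V}&\zeta^{-3}\lambda^{-3}&\zeta^{-3}\lambda^{-3}&\zeta^3\lambda^3&\zeta^3\lambda^3
\end{array}
\]
Moreover, $\xi\in\mu^{-3}\eta^{-3}C^\infty$ in chart $\mathrm I$, $\xi\cong\hat\mu^{-3}$ in chart $\mathrm{II}$, and $\Psi\cong\hat\mu^{-3}$ in chart $\mathrm{IV}$.
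\end{lemma}

\begin{proof}
The column for $\nu$ is immediate. Let $\tau=\kappa/\nu$. In chart I we have $\tau=\eta^{-3}\sqrt{1-\eta^6}\cong\eta^{-3}$, and in chart V we have $\tau=\sqrt{1-\lambda^6}\cong1$. In charts II and IV, where $\eta=1\mp\hat w^2>0$,
\[
\tau=\hat w\,\eta^{-3}(1+\eta+\dots+\eta^5)^{1/2}\cong\hat w.
\]
This gives the table. In chart I, $\xi=\mu^{-3}\eta^{-3}(\sqrt{1-\eta^6}-\eta^3\arccos\eta^3)$. In chart II, $\xi=\nu(\tau-\arctan\tau)$, and in chart IV, where $\tau<1$, $\Psi=\nu(\arctanh\tau-\tau)$. Each of these last two is $\cong\nu\tau^3\cong\hat\mu^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
The three functions are smooth in the interior. To prove that they are smooth up to the boundary, it suffices to show for each $m$ that they are $C^m$ near each boundary point.

\emph{Smoothness of $G_f$.} Take $t_0=-\mu$ and $\epsilon=\mu$ in Proposition \ref{prop:rep}. Since $z=\mu^{-3}\eta^{-3}$,
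\[
k=\eta^{-3}\,\frac{\sinh\mu}{\mu},\qquad n=\eta^{-3}\cosh\mu,\qquad
\ell=\frac{n-1}{\mu^2},\qquad \phi(t_0)=\frac{1-k}{\mu^2}.
\]
Here $\eta=1+\mu^2\tilde w$, so $k-1$ and $n-1$ are smooth multiples of $\mu^2$. Thus all four quantities are smooth on $Q_f$, and $k>0$. Near any point of $\{\mu=0\}$ the condition $\epsilon|\ell|<c|k|$ holds, and so
\[
G_f=\frac1{\pi i}\,e^{\phi(t_0)}F(\mu,k,\ell,n).
\]
By Proposition \ref{prop:smooth}, this is $C^m$ near that point.

\emph{Smoothness of $G_a$ and $G_o$.} Take $\epsilon=\kappa^{-1/2}$ and let $t_0$ be a saddle point of $\phi$:
\[
\begin{array}{llll}
z>\nu:\quad&t_0=i\arccos(\nu/z),\quad&k=-i,\quad&\phi(t_0)=i\xi;\\[2pt]
z<\nu:&t_0=-\arccosh(\nu/z),\quad&k=1,&\phi(t_0)=\Psi.
\end{array}
\]
In both cases $\ell=0$, $\epsilon=\sqrt x$ and $n=\nu\kappa^{-3/2}=\sqrt y$. Proposition \ref{prop:rep} and \eqref{eq:gauss} give
\[
G_a=g_{-i}(x,y),\qquad G_o=g_1(x,y).
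\]
By Lemma \ref{lem:charts}, $x$ and $y$ are smooth on $Q_a$ and $Q_o$, and $x$ vanishes at every boundary point. By Corollary \ref{cor:g}, $G_a$ and $G_o$ are $C^m$ near every such point.

\emph{Absence of zeros.} In chart III we have $z\partial_z=-\frac13\eta\mu^{-2}\partial_{\tilde w}$, so \eqref{eq:wronskian} becomes
\[
\eta\,\im\big(\overline{G_f}\,\partial_{\tilde w}G_f\big)=-6/\pi.
\]
By continuity this holds on all of $Q_f$, so $G_f$ has no zeros. On ae, abe, obe and oe, including their endpoints on fe, we have $x=y=0$. So $G_a$ or $G_o$ equals $1$ there. Every other point of $Q_a$ or $Q_o$ lies in $Q_f$, and also in chart II or IV with $\hat\mu>0$. Near such a point,
\[
|G_a|=(\pi\mu^2\kappa/2)^{1/2}\,|G_f|\qquad\text{or}\qquad
|G_o|=(\pi\mu^2\kappa/2)^{1/2}\,e^{-\Psi}\,|G_f|.
\]
These are nonzero at the point, because $\mu^2\kappa\cong\hat\mu^{-1}$ and $\Psi\cong\hat\mu^{-3}$ by Lemma \ref{lem:charts}.
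\end{proof}

\section{Asymptotics of the Bessel modulus and phase}\label{sec:modphase}

It remains to take absolute values and arguments in Theorem \ref{thm:hankel}.

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
The absolute value of a smooth nonvanishing function is smooth and positive. Hence $M_\nu(z)\cong\mu$ on $Q_f$, $M_\nu(z)\cong\kappa^{-1/2}$ on $Q_a$, and $M_\nu(z)e^{-\Psi}\cong\kappa^{-1/2}$ on $Q_o$. The stated powers are read off from Lemma \ref{lem:charts}, and polyhomogeneity follows from Lemma \ref{lem:phg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
Let $G$ be smooth and nonvanishing on an open subset of $Q$. Each point of this set lies in a coordinate box on which $G$ has a smooth logarithm. The part of the box in the interior of $Q$ is connected, so any continuous argument of $G$ there differs from $\im\log G$ by a constant. Thus every continuous argument of $G$ in the interior extends smoothly to the boundary.

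Now $\theta_\nu(z)-\xi+\pi/4$, $\theta_\nu(z)$ and $\theta_\nu(z)+\pi/2$ are continuous arguments of $G_a$, $G_f$ and $G_o$ respectively. So $\theta_\nu(z)$ is smooth on $Q_f\cup Q_o$, and $\theta_\nu(z)-\xi$ is smooth on $Q_a$. By Lemma \ref{lem:charts}, $\xi\in\bdf{ae}^{-3}\bdf{abe}^{-3}C^\infty(Q_a)$. Therefore $\theta_\nu(z)\in\bdf{ae}^{-3}\bdf{abe}^{-3}C^\infty(Q)$, and Lemma \ref{lem:phg} completes the proof.
\end{proof}

\appendix
\section{Background on smooth and polyhomogeneous functions}

A function on a manifold with corners is $C^m$ if it is $C^m$ in the interior and its coordinate derivatives of order at most $m$ extend continuously to the boundary. The following lemma is a form of Whitney's theorem on even functions \cite{whitney}.

\begin{lemma}\label{lem:even}
Let $f$ be $C^{2m}$ on $(-A,A)\times(-B,B)$ and even in each variable. Then $f(\sqrt x,\sqrt y)$ is $C^m$ on $[0,A^2)\times[0,B^2)$.
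\end{lemma}

\begin{proof}
The case $m=0$ is clear. For $m\geq1$ we have $\partial_1f(0,s)=0$, so for $x,y>0$,
\[
\partial_x\big[f(\sqrt x,\sqrt y)\big]=f_1(\sqrt x,\sqrt y),\qquad
f_1(r,s)=\frac12\int_0^1(\partial_1^2f)(tr,s)\,dt.
\]
The function $f_1$ is $C^{2m-2}$ and even in each variable. The same applies to $\partial_y$, and the lemma follows by induction.
\end{proof}

A function is \emph{polyhomogeneous conormal} if at each edge it has an asymptotic expansion in powers of the defining function and its logarithm, subject to two conditions. The coefficients must be polyhomogeneous conormal on the edge, with fixed index sets. The remainder estimates, which may involve powers of the other defining functions, must persist under repeated application of vector fields tangent to the boundary. See \cite[Appendix A]{sher} or \cite{grieser} for details. We need only the simplest examples.

\begin{lemma}\label{lem:phg}
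A smooth function times a product of real powers of boundary defining functions is polyhomogeneous conormal, with no logarithmic terms.
\end{lemma}

\begin{proof}
Near a corner the function is $r^\alpha s^\beta f(r,s)$, where $r,s\geq0$ are coordinates and $f$ is smooth. By Taylor's theorem it equals
\[
\sum_{j<N}r^{\alpha+j}s^\beta f_j(s)+r^{\alpha+N}s^\beta R_N(r,s),
\]
with $f_j$ and $R_N$ smooth. The fields $r\partial_r$ and $s\partial_s$ preserve $r^{\alpha+N}s^\beta C^\infty$, so the remainder is $O(r^{\alpha+N}s^\beta)$ after any number of them is applied. The coefficients $s^\beta f_j(s)$ have expansions in the powers $s^{\beta},s^{\beta+1},\dots$ by the same argument in one variable. The edge $\{s=0\}$, and boundary points away from the corners, are treated in the same way.
\end{proof}

\end{document}
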